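\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Eh}{\mathcal{E}}
\newcommand{\Lh}{\mathcal{L}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ppol}{\varphi^{\mathrm{pol}}}
\newcommand{\ende}{\hspace*{\fill} q.e.d.}
\theoremstyle{definition}
\newtheorem{punkt}{\!\!}[section]

\begin{document}

\begin{center}
{\Large\sc N\'eron Functions and Elliptic Modular Units}\footnote{Math.\ Subj.\ Classification numbers: 11 G 16, 11 G 50 (14 H 52, 19 F 27).}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

The elliptic analogue of Zagier's conjecture predicts that suitable linear
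combinations of sections of an elliptic curve give classes in motivic
cohomology. In the first case, $k=2$, these classes are units on the base.

Let $\Eh$ be an elliptic curve over a scheme $B$, and $\widetilde{\Eh}$ the
complement of its zero section. Write $\Lh(\Eh)$ for the $\Q$-vector space
freely generated by symbols $\{s\}$, $s\in\widetilde{\Eh}(B)$, and put
\[
d:\Lh(\Eh)\longrightarrow \Eh(B)\otimes_{\Z}\Eh(B)\otimes_{\Z}\Q\;,\quad
\{s\}\longmapsto s\otimes s\;.
\]
For $B$ smooth over a field of characteristic $0$, the main theorem of
Wildeshaus' article \cite{W2} (Theorem 3.2 there) provides a homomorphism
\[
\varphi:\ker(d)\longrightarrow\Gamma(B,\Oh_B^*)\otimes_{\Z}\Q
\]
which commutes with base change, is norm compatible under isogenies, and
whose absolute values over local fields are given by N\'eron's local height
$\lambda$. The aim of this note is an elementary proof of that theorem in its
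full generality. The statement is Theorem \ref{main} below.

Three earlier constructions are known to us. The first uses the Poincar\'e
bundle and is sketched in \cite{W1}, 1.9. Over a field, Goncharov and Levin
develop this approach in detail (\cite{GL}, sections 2 and 4): they build an
extension of $S^2E(k)$ by $k^*$ from the biextension, and then study its
relation to heights and to isogenies. The second, in \cite{W2}, starts from
the elliptic polylogarithm and shows that the resulting extensions are
algebraic, by means of period matrices on modular curves and the theory of
Siegel units. The third, in \cite{W3}, takes place in the motivic cohomology
of the powers of $\Eh$.

In each case an auxiliary structure makes $\varphi$ well defined, and the
properties of $\varphi$ are established afterwards. We dispense with this
structure by taking the height formula as the {\it definition}. There are
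three steps.

1. If $B$ is smooth over $\Q$, then by Kronecker's theorem a unit is
determined, up to torsion, by its absolute values at the points of $B$ over
local fields. So at most one unit satisfies the height formula at all these
points.

2. Such a unit exists. Indeed, $\ker(d)$ is spanned by parallelograms, and the
parallelogram law for $\lambda$ exhibits the unit on a dense open subscheme.
Since $\lambda$ is continuous, it has neither zeros nor poles on $B$.

3. Linearity, base change and norm compatibility now follow from uniqueness
and the corresponding properties of $\lambda$. A general base is a limit of
smooth $\Q$-schemes.

In particular, the relations among parallelograms never have to be examined,
torsion sections need no separate theory, and all local fields are treated at
once. No biextensions, theta functions, modular curves or Hodge structures
occur in the proof.

The ingredients are not new. The facts about $\lambda$ are classical, and we
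prove them from its defining properties so that the whole argument can be
seen. Passing to generators on a dense open subscheme is the method of
\cite{W2}, section 7. The value of $\varphi$ on a parallelogram is recorded
there too, following \cite{W1}, 1.9.1 and \cite{GL}, 4.5. Kronecker's theorem
is used in \cite{GL}, 1.4 to compare the biextension, once constructed, with
local heights over a number field. Our contribution is the observation that,
applied on a model over $\Q$, it replaces the construction altogether.

Section 1 deals with $\lambda$, and section 2 with units. In section 3 we state
the theorem and construct $\varphi$ over $\Q$. Section 4 completes the proof.
Section 5 is a complement: we show that the polylogarithmic extensions of
\cite{W1} are those attached to our units, and so recover the sheaf
theoretical form of the result of \cite{W2} as well.

\medskip
{\bf Notation:} A {\it base} is a scheme which is smooth, separated and of
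finite type over some field of characteristic $0$. It is a {\it $\Q$-base} if
this field can be taken to be $\Q$. Morphisms of bases are arbitrary morphisms
of schemes. We write $U(B):=\Gamma(B,\Oh_B^*)\otimes_{\Z}\Q$ multiplicatively.

A {\it local field} is a finite extension $K$ of $\Q_p$ or $\R$. Its absolute
value is $\|\cdot\|$, and $v:=-\log\|\cdot\|$. The normalization does not
matter, since $\lambda$ scales with $v$. A {\it local point} of a $\Q$-base $B$
is an element of $B(K)$ for some local field $K$.

If $X$ is smooth over $K$ and $X'\subset X$ is open and Zariski dense, then
$X'(K)$ is dense in $X(K)$ for the topology of $K$. We use this consequence of
the implicit function theorem freely.

\section{The N\'eron function}

\begin{punkt}\label{neron}
Let $E$ be an elliptic curve over a local field $K$, with equation
\[
y^2=f(x)=x^3+a_4x+a_6
\]
and discriminant $\Delta$. If $e_1,e_2,e_3$ are the roots of $f$, then
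$\Delta=-16\prod_i f'(e_i)$. By the theorem of N\'eron and Tate (\cite{Si}, VI,
Theorem 1.1), there is a unique function $\lambda=\lambda_K:E(K)-\{0\}\to\R$
such that:
\begin{enumerate}
\item[i)] $\lambda$ is continuous, and bounded outside each neighbourhood of $0$;
\item[ii)] $\lambda(P)+\frac12v(x(P))$ has a limit as $P\to0$;
\item[iii)] $\lambda(2P)=4\lambda(P)+v(2y(P))-\frac14v(\Delta)$ whenever $2P\ne0$.
\end{enumerate}
It does not depend on the equation, and is unchanged by finite extension of
$K$. This is the local N\'eron height.

By uniqueness, $\lambda$ is even. For the parameter $z=-x/y$ at $0$ we have
$x\sim z^{-2}$, $y\sim-z^{-3}$ and $z\circ[2]\sim2z$. Letting $P\to 0$ in iii)
therefore determines the limit in ii):
\begin{equation}\label{asym}
\lambda(P)=v(z(P))+\tfrac1{12}v(\Delta)+o(1)\qquad(P\to0)\;.
\end{equation}
\end{punkt}

\begin{punkt}\label{cont}
{\bf Lemma:} Let $\Eh$ be an elliptic curve over a $\Q$-base $B$, and
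$s\in\widetilde{\Eh}(B)$. Then $b\mapsto\lambda(s(b))$ is continuous on $B(K)$.

{\bf Proof:} We use Tate's series. On a single curve,
$x\circ[2]=(f'^2-8xf)/4f$. The numerator is monic of degree $4$ and has no root
in common with $f$. Hence
\[
\gamma:=\frac12\log\frac{\max(\|f'(x)^2-8xf(x)\|,\|4f(x)\|)}{\max(1,\|x\|^4)}
+\frac14v(\Delta)
\]
is a continuous function of $(a_4,a_6,x)\in\{\Delta\ne0\}\times\mathbb{P}^1(K)$.
By ii), the function $\mu:=\lambda-\frac12\log\max(1,\|x\|)$ extends
continuously to the compact group $E(K)$. Condition iii) reads
$4\mu(P)-\mu(2P)=\gamma(P)$, and this holds for all $P$ by continuity. As $\mu$
is bounded,
\[
\mu(P)=\sum_{n\ge0}4^{-n-1}\gamma(2^nP)\;.
\]
Zariski locally on $B$, the curve $\Eh$ has an equation as in \ref{neron}. For
$P=s(b)$, the terms of the series are continuous in $b$. The convergence is
locally uniform because $\mathbb{P}^1(K)$ is compact. Finally, $x(s(b))$ is
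finite and continuous in $b$. \ende
\end{punkt}

\begin{punkt}\label{const}
The two identities we need come from a case of the functoriality of N\'eron
functions (cf.\ \cite{La}, chapter 11).

{\bf Lemma:} Let $X$ be $E$ or $E\times E$, and let $\psi_i:X\to E_i$ be
finitely many non-zero homomorphisms to elliptic curves over $K$. Suppose that
$h\in K(X)^*$ has divisor $\sum_in_i\psi_i^*(0)$. Then
\[
F:=\sum_in_i\,\lambda\circ\psi_i-v\circ h
\]
is constant on the complement in $X(K)$ of the kernels of the $\psi_i$.

{\bf Proof:} Near a given point of $X(K)$, the function $h$ is a unit times
$\prod(z_i\circ\psi_i)^{n_i}$, the product being over those $\psi_i$ which
vanish at the point. By (\ref{asym}), $F$ therefore extends continuously to the
compact group $X(K)$. By iii), on a dense subset we have
\[
F\circ[2]-4F=\text{constant}+v\circ h_1\;,\qquad
h_1:=\frac{h^4}{h\circ[2]}\prod_i(y_i\circ\psi_i)^{n_i}\;.
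\]
Since $\divi(y_i)=[2]^*(0)-4(0)$, the divisor of $h_1$ is zero. So $h_1$ is
constant, and $F\circ[2]-4F$ is constant on $X(K)$. It follows that
$4(\max F-\min F)\le\max F-\min F$. \ende
\end{punkt}

\begin{punkt}\label{par}
From now on we put $\{0\}:=0$, and extend $\lambda$ linearly to combinations of
symbols. The {\it parallelogram} on two points $s,t$ is
\[
\{s,t\}:=\{s+t\}+\{s-t\}-2\{s\}-2\{t\}\;.
\]
Degenerate parallelograms are allowed. Note that if $t$ has order $2$, then
\begin{equation}\label{two}
\{t,t\}=-4\{t\}=\{P,t\}+\{P+t,t\}\quad\text{for every }P\;.
\end{equation}

{\bf Definition:} For $s,t\in E(K)$, let $u(s,t)\in K^*\otimes_{\Z}\Q$ be
\[
u(s,t):=\begin{cases}
\Delta^{1/6}/(x(s)-x(t))&\text{if } s,\,t,\,s+t,\,s-t\ne0\;,\\
\Delta^{1/4}/(2y(s))&\text{if } s=\pm t\text{ and }2s\ne0\;,\\
\Delta^{1/3}/f'(x(s))&\text{if } s=t\text{ has order }2\;,\\
1&\text{if } s=0\text{ or }t=0\;.
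\end{cases}
\]
The case that applies depends only on which of $s,t,s+t,s-t$ vanish. In each
case the denominator is non-zero, over any field of characteristic $0$.

{\bf Proposition:} $\lambda(\{s,t\})=\log\|u(s,t)\|$.

{\bf Proof:} On $E\times E$, the divisor of $x(s)-x(t)$ is
\[
(s+t=0)+(s-t=0)-2(s=0)-2(t=0)\;.
\]
So in the first case, $\lambda(\{s,t\})-v(x(s)-x(t))$ is constant by
\ref{const}. Fix $s$ and let $t\to0$. By (\ref{asym}), the constant is
$-\frac16v(\Delta)$, as required.

The second and fourth cases follow from iii) and the evenness of $\lambda$. For
the third, apply the first case to both terms on the right of (\ref{two}), with
$2P\neq0$, and use the addition formula
\[
(x(P)-x(t))\,(x(P+t)-x(t))=f'(x(t))
\]
for the point $t$ of order $2$. \ende
\end{punkt}

\begin{punkt}\label{dist}
{\bf Proposition:} Let $\psi:E_1\to E_2$ be an isogeny over $K$ whose kernel
$T$ consists of $K$-rational points. Then
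\[
\lambda(\psi(P))=\sum_{t\in T}\lambda(P+t)\quad\text{for all }P\in E_1(K)-T\;.
\]

{\bf Proof:} Let $n=|T|$ and $h:=\prod_{t\in T-\{0\}}(x-x(t))$. Then
$\divi(h)=2\psi^*(0)-2n(0)$. Both $2\lambda(\psi(P))$ and
$2\sum_{t\in T}\lambda(P+t)$ differ from $2n\lambda(P)+v(h(P))$ by a constant:
the former by \ref{const}, the latter by summing \ref{par} for $\{P,t\}$ over
$t\in T-\{0\}$. Hence
\[
c(\psi):=\lambda(\psi(P))-\sum_{t\in T}\lambda(P+t)
\]
is independent of $P$.

To see that it vanishes, we let $\psi$ commute with a multiplication, a device
familiar from the construction of theta functions in \cite{Ka}, \S\,1. Enlarge
$K$ so that $\ker(2\psi)$ is rational. Then so is the $2$-torsion of both
curves. On either curve, the third case of \ref{par} gives
\[
-4\sum_{t\text{ of order }2}\lambda(t)=v\Big(\prod_if'(e_i)\Big)-v(\Delta)=-4v(2)\;,
\]
while $\lambda(2P)-\lambda(P)\to v(2)$ as $P\to0$, by (\ref{asym}). Thus
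$c([2])=0$. For a composite of isogenies with rational kernel, applying the
definition twice gives
\[
c(\psi'\circ\psi'')=c(\psi')+\deg(\psi')\,c(\psi'')\;.
\]
So $\psi\circ[2]=[2]\circ\psi$ yields $c(\psi)=4c(\psi)$. \ende
\end{punkt}

\section{Units and their absolute values}

In this section, $B$ is a $\Q$-base. In both proofs we may suppose that $B$ is
connected, hence integral. After passing to a power, we may also suppose that
$g$ is represented by an invertible function.

\begin{punkt}\label{kron}
{\bf Lemma:} If $g\in U(B)$ satisfies $\|g(b)\|=1$ at all local points $b$, then
$g=1$.

{\bf Proof:} The morphism $g:B\to\mathbb{G}_{m,\Q}$ is not dominant, for
otherwise $g$ would take all but finitely many complex values on $B(\C)$. So
$\Q[g]$ is a number field. It embeds into the residue field $F$ of any closed
point of $B$. Each place of the number field $F$ defines a local point, so the
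image of $g$ has absolute value $1$ at every place of $F$. By Kronecker's
theorem, it is a root of unity. Hence so is $g$. \ende
\end{punkt}

\begin{punkt}\label{extend}
{\bf Lemma:} Let $B'\subset B$ be open and dense, and $g\in U(B')$. Suppose that
for each local field $K$, the function $\log\|g\|$ on $B'(K)$ extends to a
continuous function $\ell_K:B(K)\to\R$. Then $g\in U(B)$, and
$\log\|g\|=\ell_K$ on $B(K)$.

{\bf Proof:} Suppose that the divisor of $g$ on $B$ has a component $D$. Choose
a complex point of $D$ lying on no other component. As we approach it within
$B'(\C)$, the function $\log\|g\|$ tends to $\pm\infty$, contrary to the
continuity of $\ell_{\C}$. So $\divi(g)=0$, and $g$ is a unit because $B$ is
normal. The last claim holds since $B'(K)$ is dense in $B(K)$. \ende
\end{punkt}

\section{Elliptic modular units}

\begin{punkt}\label{main}
The following is Theorem 3.2 of \cite{W2}, with a uniqueness statement added.

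{\bf Theorem:} One can attach to every elliptic curve $\Eh$ over a base $B$ a
homomorphism
\[
\varphi:\ker(d)\longrightarrow U(B)=\Gamma(B,\Oh_B^*)\otimes_{\Z}\Q
\]
in such a way that the following hold.

a) $\varphi$ commutes with change of the base.

b) Let $\psi:\Eh_1\to\Eh_2$ be an isogeny whose kernel is the disjoint union of
a set $T$ of sections. Given finitely many
$s_\alpha\in(\Eh_1-\ker(\psi))(B)$ and $q_\alpha\in\Q$, put
\[
S_1:=\sum_\alpha q_\alpha\sum_{t\in T}\{s_\alpha+t\}\;,\qquad
S_2:=\sum_\alpha q_\alpha\{\psi(s_\alpha)\}\;.
\]
Then $d(S_1)=0$ if and only if $d(S_2)=0$, and in that case
$\varphi(S_1)=\varphi(S_2)$.

c) If $B$ is the spectrum of a local field $K$, and
$S=\sum_\alpha q_\alpha\{s_\alpha\}\in\ker(d)$, then
\[
\log\|\varphi(S)\|=\sum_\alpha q_\alpha\lambda_K(s_\alpha)\;.
\]

Moreover, a) and c) determine $\varphi$.

{\bf Remark:} If $B$ is connected, then $T=\ker(\psi)(B)$, which is the index set
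written in \cite{W2}. For disconnected $B$, the sum there has to be read on each
component, so that every point of a fibre of the kernel is counted once.
\end{punkt}

\begin{punkt}\label{span}
The only algebra required is the polarization argument of Jordan and von
Neumann \cite{JN}.

{\bf Lemma:} For an abelian group $A$, the kernel of
\[
d_A:\Q[A]/\Q\{0\}\longrightarrow A\otimes_{\Z}A\otimes_{\Z}\Q\;,\quad
\{s\}\longmapsto s\otimes s
\]
is spanned by the parallelograms $\{s,t\}$, $s,t\in A$.

{\bf Proof:} Clearly $d_A$ kills the parallelograms. Let $M$ be the quotient by
their span, and $Q(s)\in M$ the class of $\{s\}$. The relations $\{0,s\}$ and
$\{s,s\}$ show that $Q(-s)=Q(s)$ and $Q(2s)=4Q(s)$. Hence
\[
\beta(s,t):=\tfrac14\big(Q(s+t)-Q(s-t)\big)
\]
is symmetric, is odd in $s$, and satisfies $\beta(s,s)=Q(s)$. Subtracting the
relation $\{s-t,s'\}$ from $\{s+t,s'\}$ gives
\[
\beta(s+s',t)+\beta(s-s',t)=2\beta(s,t)\;.
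\]
Exchange $s$ and $s'$, and add. This gives
$\beta(s+s',t)=\beta(s,t)+\beta(s',t)$. So $\beta$ defines a linear map
$A\otimes_{\Z}A\otimes_{\Z}\Q\to M$, and $\beta\circ d_A$ is the projection onto
$M$. Therefore $\ker(d_A)$ maps to zero in $M$. \ende
\end{punkt}

\begin{punkt}\label{key}
For $S=\sum q_\alpha\{s_\alpha\}\in\Lh(\Eh)$ and a point $b$ of $B$ with values in
a field, write $S(b):=\sum q_\alpha\{s_\alpha(b)\}\in\Lh(\Eh_b)$.

{\bf Proposition:} Let $\Eh$ be an elliptic curve over a $\Q$-base $B$, and
$S\in\ker(d)$. There is exactly one $\varphi(S)\in U(B)$ such that
\begin{equation}\label{def}
\log\|\varphi(S)(b)\|=\lambda(S(b))\quad\text{for all local points $b$ of $B$}\;.
\end{equation}

{\bf Proof:} Uniqueness is \ref{kron}. For existence, we may take $B$ connected.
By \ref{span} for $A=\Eh(B)$, there is an expression
\[
S=\sum_jr_j\{s_j,t_j\}\;,\qquad r_j\in\Q\;,\quad s_j,t_j\in\Eh(B)\;.
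\]
Choose a dense open $B'\subset B$ over which $\Eh$ has an equation $y^2=f(x)$,
and over which each of the finitely many sections $s_j,t_j,s_j\pm t_j$ is either
zero or nowhere zero. For given $j$, the same case of Definition \ref{par} then
applies at all points of $B'$. Its formula defines an element
$u(s_j,t_j)\in U(B')$. By Proposition \ref{par},
\[
g:=\prod_ju(s_j,t_j)^{r_j}
\]
satisfies $\log\|g(b)\|=\lambda(S(b))$ at the local points of $B'$.

The sections occurring in $S$ itself are nowhere zero on $B$. So
$\lambda(S(b))$ is continuous on all of $B(K)$ by \ref{cont}. By \ref{extend},
$g$ lies in $U(B)$ and satisfies (\ref{def}). \ende
\end{punkt}

\section{Proof of Theorem \ref{main}}

\begin{punkt}\label{equiv}
We first check the equivalence in b), over any base. The sections in $T$ are
torsion. With $\omega:=\sum_\alpha q_\alpha\,s_\alpha\otimes s_\alpha$, we
therefore have
\[
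d(S_1)=|T|\cdot\omega\;,\qquad d(S_2)=(\psi\otimes\psi)(\omega)\;.
\]
Since $\psi$ is injective on $\Eh_1(B)\otimes_{\Z}\Q$, each of these vanishes
exactly when $\omega$ does.
\end{punkt}

\begin{punkt}\label{overQ}
Over $\Q$-bases, define $\varphi$ by \ref{key}. The right hand side of
(\ref{def}) is linear in $S$, and depends only on the isomorphism class of the
fibre $(\Eh_b,S(b))$. In the situation of b), it takes the same value for $S_1$
and $S_2$, by \ref{dist}. So by uniqueness, $\varphi$ is linear, commutes with
morphisms of $\Q$-bases, and satisfies b).
\end{punkt}

\begin{punkt}\label{limit}
Now let $B$ be a base over an arbitrary field $k$ of characteristic $0$. A
finitely generated $\Q$-subalgebra of $k$ becomes smooth after one non-zero
element is inverted. Thus $k$ is the filtered union of its smooth
$\Q$-subalgebras $R$.

We use the standard facts on passage to the limit (\cite{EGA}, 8.8.2, 8.10.5,
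8.14.2, 17.7.8). For $R$ large, $B$ descends to a smooth separated $R$-scheme
$B_R$ of finite type. The $B_R$ are $\Q$-bases, and $B=\varprojlim B_R$. Any
elliptic curve over $B$, any section of it or of the complement of its zero
section, any isogeny or isomorphism of such curves, and any morphism from $B$ to
a $\Q$-base comes from some $B_R$. An identity between such morphisms which holds
over $B$ holds over some $B_R$. Since tensor products commute with filtered
direct limits, the same is true of a relation $d(S)=0$.

Call a {\it model} of $S\in\ker(d)$ a morphism $p:B\to B_0$ to a $\Q$-base,
together with an elliptic curve $\Eh_0/B_0$, an element $S_0\in\Lh(\Eh_0)$ with
$d(S_0)=0$, and an isomorphism $(\Eh,S)\cong p^*(\Eh_0,S_0)$. By the above, models
exist. Put
\[
\varphi(S):=p^*\varphi(S_0)\;.
\]
Given two models, both morphisms $p$ factor through some $B_R$. After enlarging
$R$, the two pairs $(\Eh_0,S_0)$ become isomorphic over $B_R$. By \ref{overQ}, the
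two units then agree on $B_R$, hence on $B$. So $\varphi(S)$ is well defined.
\end{punkt}

\begin{punkt}
Finitely many elements of $\ker(d)$ have models on a common curve $\Eh_0/B_0$, so
$\varphi$ is linear.

A model of $S$, composed with a morphism $B'\to B$, is a model of the pullback of
$S$. This gives a).

In b), the isogeny, the decomposition of its kernel into sections, and the
$s_\alpha$ descend to some $B_R$, and \ref{overQ} applies there.

If $B=\Spec K$ for a local field $K$, then $p$ is a local point of $B_0$, and c) is
(\ref{def}).

Conversely, a) and c) imply (\ref{def}) over $\Q$-bases, and a) then forces the
definition in \ref{limit}. This proves uniqueness. \ende
\end{punkt}

\section{Elliptic polylogarithms}

\begin{punkt}\label{periods}
It remains to connect $\varphi$ with the extensions studied in \cite{W2}. Let $B$
be a base over a field $k$ which can be embedded into $\C$. Consider the category
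$HDR^s_{\Q}(B)$ of variations of Hodge--de Rham structure (\cite{W2}, Definition
2.1). An object consists of a bifiltered flat vector bundle on $B$ and, for each
$\sigma:k\hookrightarrow\C$, a variation of mixed Hodge structure on
$B_\sigma(\C)$ with this underlying bundle. The variations for $\sigma$ and
$\overline{\sigma}$ are identified through complex conjugation.

Let $\V$ be an extension of $\Q(0)$ by $\Q(1)$ in this category. The section $1$
of $\Q(0)$ has a unique lift $e$ to the step $\mathcal{F}^0$ of the Hodge
filtration. Locally on $B_\sigma(\C)$ it also has a flat rational lift
$\widetilde{e}$. Writing $\Q(1)=2\pi i\Q\subset\C$, we may regard
$L:=e-\widetilde{e}$ as a holomorphic function. We call the class of $L(b)$ in
$\C/2\pi i\Q$ the {\it period} of $\V$ at the complex point $b$. It is additive in
$\V$ and compatible with pullback. The Kummer map
\[
\kappa_B:U(B)\longrightarrow\Ext^1_{HDR^s_{\Q}(B)}(\Q(0),\Q(1))
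\]
is defined (\cite{W2}, 2.2) so that $\kappa_B(g)$ has the periods $\log g(b)$.

If all periods of $\V$ vanish, then $\V$ is split. Indeed, each $L$ then has
values in $2\pi i\Q$ and is locally constant, so $e$ is flat and rational for every
$\sigma$. Being unique, $e$ is compatible with the identifications.
\end{punkt}

\begin{punkt}\label{pol}
From the elliptic polylogarithm, \cite{W1} constructs homomorphisms
\[
\ppol:\ker(d)\longrightarrow\Ext^1_{HDR^s_{\Q}(B)}(\Q(0),\Q(1))\;.
\]
They satisfy \ref{main} a) and b) for bases as in \ref{periods}, change of the
ground field included. For $B=\Spec\C$ and $\sigma=\mathrm{id}$, the period of
$\ppol(S)$ has real part $\lambda_{\C}(S)$. (See \cite{W1}, Corollary 3.5 and
Theorem 4.2, as summarized in \cite{W2}, 3.3.) These facts are the point of
departure of \cite{W2}, and we use nothing else about $\ppol$.

{\bf Theorem:} $\ppol=\kappa_B\circ\varphi$. In particular, $\ppol$ factors through
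$\kappa_B$.

{\bf Proof:} For an elliptic curve $E/\C$ and $S\in\ker(d)$, let $\rho(S)$ be the
period of $\ppol(S)-\kappa(\varphi(S))$ at $\sigma=\mathrm{id}$. The map $\rho$ is
linear, with values in the $\Q$-vector space $\C/2\pi i\Q$. It is norm compatible,
and its real part is zero by \ref{main} c). Over any $B$, the period of
$\ppol(S)-\kappa_B(\varphi(S))$ at $b$ is $\rho(S(b))$, by a). In view of
\ref{periods}, it suffices to prove $\rho=0$.

As in \cite{W2}, sections 5 and 6, we specialize to torsion points, but here the
curve $E$ can be kept fixed. In a family over a connected base over $\C$, the value
$\rho(S(b))$ is constant, because it is locally given by a holomorphic function with
zero real part. Apply this to the constant curve $E$ over open subsets of $E$ and
of $E\times E$, with the tautological sections. We obtain constants
$\rho_0,\rho_1,\rho_2$ such that
\begin{align*}
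\rho(\{-s\}-\{s\})&=\rho_0&&\text{for }s\ne0\;,\\
\rho(\{2s\}-4\{s\})&=\rho_1&&\text{for }2s\ne0\;,\\
\rho(\{s,t\})&=\rho_2&&\text{for }s,\,t,\,s+t,\,s-t\ne0\;.
\end{align*}
A point of order $2$ gives $\rho_0=0$.

If $t\ne0$ has odd order, then $\{t\}\in\ker(d)$, and
$r(t):=\rho(\{t\})+\rho_1/3$ satisfies $r(2t)=4r(t)$. As $2^mt=t$ for some $m\ge1$,
we get $r(t)=0$. So $\rho(\{t\})=-\rho_1/3$ for all such $t$. Norm compatibility for
$[3]$ at a point of order $9$ now reads $-\rho_1/3=9\cdot(-\rho_1/3)$. Hence
$\rho_1=0$, and $\rho(\{t\})=0$ for all $t$ of odd order. Taking for $(s,t)$ a basis
of $E[3]$ gives $\rho_2=0$.

Every parallelogram is a linear combination of elements of the three displayed
kinds; for $s=t$ of order $2$, use (\ref{two}). So $\rho=0$ by \ref{span}. \ende
\end{punkt}

\end{document}
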